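\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\Alg}{{\mathfrak A}}
\newcommand{\tri}[1]{{|\!|\!|#1|\!|\!|}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Dispersive bounds for the Schr\"odinger equation on waveguides
with large potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the $L^1_xL^2_y\to L^\infty_xL^2_y$ dispersive estimate, with the
free decay rate and no loss of derivatives, for $H=-\Delta+V(x,y)$ on a
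waveguide $\R^n\times Y$ whose thresholds are regular. The potential is smooth
and rapidly decreasing, and may be large and change sign. When $Y$ is an
interval, a circle or a sphere ($n\ge1$), or any Zoll manifold ($n\ge3$), we
find the exact condition needed at high energy: the average of $V$ over each
closed geodesic must define a subcritical operator on $\R^n$. For an arbitrary
closed manifold $Y$ and $n\ge3$, it suffices that $V$ be repulsive on average
along the geodesic flow.
\end{abstract}

\section{Introduction}

Let $Y$ be a closed connected Riemannian manifold, or a compact interval with
Dirichlet or Neumann conditions, and let $A=-\Delta_Y$. The free Hamiltonian
$H_0=-\Delta_x+A$ on $\HH=L^2(\R^n\times Y)$ has the propagator
$e^{it\Delta_x}e^{-itA}$. The first factor is convolution with
$G_t(x)=(4\pi it)^{-n/2}e^{i|x|^2/4t}$ and the second is unitary on $L^2(Y)$,
so $e^{-itH_0}$ maps $L^1_xL^2_y$ to $L^\infty_xL^2_y$ with norm
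$(4\pi|t|)^{-n/2}$. We ask when this decay persists for $H=H_0+V(x,y)$.
Throughout, $V$ is real and smooth, and it decays faster than any power of
$|x|$ together with all its derivatives. The difficulty is that each of the
distinct eigenvalues $\lambda_0<\lambda_1<\dots$ of $A$ is a \emph{threshold}.
Waves of arbitrarily high energy can move arbitrarily slowly in $x$, so $V$
never becomes a small perturbation.

Fix the weight $w(x)=\la x\ra^{-n-3}$, where $\la x\ra=(1+|x|^2)^{1/2}$, and
the integrable rate
\[
\rho(t)=\begin{cases}
(2+|t|)^{-3/2}, & n=1,\\
(2+|t|)^{-1}\log^{-2}(2+|t|), & n=2,\\
(2+|t|)^{-n/2}, & n\ge3.
\end{cases}
\]
Let $P$ be the orthogonal projection onto the closed span of the
eigenfunctions of $H$, and $P_c=I-P$. A real energy $E$ is \emph{regular}
(neither an eigenvalue nor a resonance) if $w(H-z)^{-1}w$ stays bounded as
$z\to E$ with $\Im z>0$. An operator $-\Delta+v$ on $\R^n$ is
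\emph{subcritical} if $-\Delta+v\ge cw^2$ for some $c>0$. A closed manifold is
\emph{Zoll} if all its geodesics are closed and have the same primitive length.
We write $V_\gamma(x)$ for the mean of $V(x,\cdot)$ over a closed geodesic
$\gamma$. An interval is regarded as having one closed geodesic, for which
$V_\gamma$ is the mean over $Y$.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $Y$ be an interval, a circle or a round sphere. If
$n\ge3$, then $Y$ may also be any Zoll manifold. Suppose that the thresholds
are regular. The following are equivalent.
\begin{itemize}
\item[(a)] $-\Delta+V_\gamma$ is subcritical for every closed geodesic
$\gamma$.
\item[(b)] $P$ has finite rank, and
\begin{align}
\|e^{-itH}P_c\|_{L^1_xL^2_y\to L^\infty_xL^2_y}&\les|t|^{-n/2},
 \label{eq:disp}\\
\|we^{-itH}P_cw\|_{\HH\to\HH}&\les\rho(t). \label{eq:local}
\end{align}
\end{itemize}
\end{theorem}

For $n\ge3$ the bound \eqref{eq:local} is a consequence of \eqref{eq:disp}.
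On a general cross-section we have a sufficient condition. If $\mu$ is a
probability measure on the unit cosphere bundle $S^*Y$, put
$V_\mu(x)=\int V(x,y)\,d\mu(y,\eta)$.

\begin{theorem}\label{thm:general}
Let $n\ge3$ and let $Y$ be any closed manifold. Suppose that the thresholds
are regular, and that $x\cdot\nabla V_\mu(x)\le0$ for every $\mu$ invariant
under the geodesic flow. Then {\rm(b)} holds. If $x\cdot\nabla_xV\le0$
pointwise, the thresholds are automatically regular and $P=0$.
\end{theorem}

Either condition on the averages makes all but finitely many thresholds
regular; see Theorem~\ref{thm:high}. The remaining requirement is generic, in
the sense of the remark in section~\ref{sec:invert}. For example, on the strip
$\R\times[0,1]$, the cylinder $\R\times S^1$ and the layer $\R^2\times[0,1]$,
the estimate \eqref{eq:disp} holds for $H_0+gV$ whenever $V\ge0$, apart from a
countable set of couplings $g>0$.

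In Euclidean space, $L^1\to L^\infty$ bounds for large potentials are due to
Journ\'e, Soffer and Sogge~\cite{JSS} for $n\ge3$, to Weder~\cite{Wed} and
Goldberg and Schlag~\cite{GS} for $n=1$, and to Schlag~\cite{Sch} for $n=2$.
The mixed norms on $\R^n\times Y$ were used by Tzvetkov and
Visciglia~\cite{TV} in nonlinear scattering with $V=0$. D'Ancona and
Racke~\cite{DR} proved smoothing and Strichartz estimates on waveguides with
$n\ge3$ under pointwise repulsivity assumptions, and Christiansen and
Datchev~\cite{CD} proved high-energy resolvent bounds on certain manifolds with
cylindrical ends. The closest result is that of Christiansen~\cite{Chr}. She
showed that on $\R^n\times S^1$, with $n$ odd and $V$ compactly supported, the
averaged potential governs the resolvent and the resonances near high
thresholds, and she deduced local wave asymptotics when $n=1$. To our
knowledge, \eqref{eq:disp} was not known for large potentials that couple the
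transverse modes, even on the strip.

Condition (a) cannot be avoided by discarding a bounded range of energies. If
a single $-\Delta+V_\gamma$ has a negative eigenvalue, then
$\|we^{-itH}1_{[E,\infty)}(H)w\|$ is bounded below uniformly in $t$ and $E$
(Proposition~\ref{prop:nec}). On a sphere this may happen although the mean of
$V$ over $Y$ is positive. In the other direction, when $n\ge3$ every potential
on $\R^n\times S^d$ that is odd in $y$ satisfies (a), however large it is. We
do not claim that the condition in Theorem~\ref{thm:general} is necessary, and
we have not optimized the smoothness or decay of $V$.

The proof first establishes that a Birman--Schwinger operator is uniformly
invertible, with separate arguments at high and low energy. We then show that
the Fourier transform of its inverse in the spectral parameter is integrable.
This route to dispersive bounds comes from Goldberg~\cite{Gol} and was cast as
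a Wiener theorem in \cite{Bec,BG}. Here no power of the operator tends to zero
at high energy in general, and we get around this by cutting time into unit
intervals. The last step passes from local to global decay. For $n\le2$ it
requires a correction of the free waves and an oscillatory integral bound that
is uniform over all pairs of thresholds.

\subsection{Resolvent Identities}

The free resolvent is singular at the thresholds when $n\le2$, so we perturb
from the operator $h=-\Delta+W$ on $\R^n$. Here $W=0$ if $n\ge3$, and $W$ is a
fixed nonnegative, nonzero function in $C_c^\infty(\R^n)$ if $n\le2$. The
spectrum of $h$ is absolutely continuous, and
\begin{equation}\label{eq:ref}
\|we^{-ith}w\|_{2\to2}\les\rho(t).
\end{equation}
This is immediate for $n\ge3$. For $n\le2$, a bounded solution of $hu=0$
vanishes, because $\Delta|u|^2=2|\nabla u|^2+2W|u|^2$ and bounded subharmonic
functions are constant. Thus zero is not a resonance, and the theorems of
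\cite{Gol2} ($n=1$) and \cite{EG} ($n=2$) give the kernel bound
$|e^{-ith}(x,x')|\les\la x\ra\la x'\ra\rho(t)$ for $|t|>2$. This implies
\eqref{eq:ref}.

Consequently
\[
r(\zeta)=w(h-\zeta)^{-1}w=i\int_0^\infty e^{it\zeta}\,we^{-ith}w\,dt
\]
is uniformly norm continuous on $\{\Im\zeta\ge0\}$. Its values lie in the
algebra $\KK$ of compact operators on $L^2(\R^n)$. By Agmon's
estimates~\cite{Agm}, $\|r(\zeta)\|\to0$ as $|\zeta|\to\infty$, and for
$n\ge3$ the operators $\nabla r(\zeta)$ are uniformly bounded.

Let $\pi_j$ be the eigenprojection of $A$ for $\lambda_j$, and define
\[
K(z)=w(h+A-z)^{-1}w=\sum_j r(z-\lambda_j)\otimes\pi_j,\qquad
U=w^{-2}(V-W).
\]
Then $K(z)$ is compact, uniformly bounded and norm continuous on
$\{\Im z\ge0\}$. Put $T(z)=I+UK(z)$. For $\Im z>0$ the resolvent identity
gives
\begin{equation}\label{eq:res}
T(z)^{-1}=I-Uw(H-z)^{-1}w,\qquad w(H-z)^{-1}w=K(z)T(z)^{-1}.
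\end{equation}
Hence a real $E$ is regular exactly when $T(E)$ is invertible.

In low dimensions we must keep track of transitions between transverse modes.
Set
\[
\tri B=\|B\|\quad(n\ge3),\qquad
\tri B=\sup_{j,l}\,\la j-l\ra^2\|\pi_jB\pi_l\|\quad(n\le2).
\]
In both cases $\|B\|\les\tri B$ and $\tri{B_1B_2}\les\tri{B_1}\,\tri{B_2}$.
Moreover $\tri U<\infty$ for the cross-sections under consideration. On a
circle or sphere, $\pi_jb\,\pi_l=0$ for every spherical harmonic $b$ of degree
less than $|j-l|$, and the harmonic expansion of $U(x,\cdot)$ converges
rapidly, uniformly in $x$. On $[0,\pi]$ the matrix elements of $U(x,\cdot)$ are
combinations of two cosine coefficients of order $m\ge|j-l|$, and two
integrations by parts show that these are $O(m^{-2})$.

Both dispersive theorems will be deduced from the following local estimate.

\begin{theorem}\label{thm:local}
Assume the hypotheses of Theorem~\ref{thm:main} together with {\rm(a)}, or the
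hypotheses of Theorem~\ref{thm:general}. Then $P$ has finite rank,
$\tri{w^{-1}Pw^{-1}}<\infty$, and $\tilde H=H-iP$ satisfies
\begin{equation}\label{eq:L}
\tri{we^{-it\tilde H}w}\les\rho(t),\qquad t\ge0.
\end{equation}
\end{theorem}

Since $e^{-it\tilde H}=e^{-itH}(P_c+e^{-t}P)$, this contains \eqref{eq:local}.
Negative times are always recovered by complex conjugation. The next two
sections prove Theorem~\ref{thm:local}. Inner products are linear in the first
argument.

\section{The High-Energy Case}

No assumption on the thresholds is made in this section.

\begin{theorem}\label{thm:high}
Suppose that $Y$ is an interval or a Zoll manifold and {\rm(a)} holds, or that
$n\ge3$, $Y$ is closed, and $x\cdot\nabla V_\mu\le0$ for all invariant $\mu$.
Then $T(z)^{-1}$ exists and is uniformly bounded for $\Im z\ge0$ and $|z|$
sufficiently large.
\end{theorem}

As $T(z)-I$ is compact, it is enough to rule out sequences with
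\begin{equation}\label{eq:seq}
|z_m|\to\infty,\qquad\|f_m\|\to1,\qquad T(z_m)f_m\to0.
\end{equation}
By continuity we may take $\Im z_m>0$. We may also assume that
$\Re z_m\to+\infty$, since otherwise $\|K(z_m)\|\to0$ along a subsequence.

\subsection{Spectral Clusters}

Let $\Gamma$ be the compact space of oriented closed geodesics. The following
is a convenient form of the averaging method of Weinstein~\cite{Wei} and Colin
de Verdi\`ere~\cite{CdV}.

\begin{proposition}\label{prop:cluster}
Let $Y$ be an interval or a Zoll manifold. There are mutually orthogonal
finite-rank projections $\Pi_k$, $k\ge0$, with sum $I$, numbers $\nu_k$ with
$\nu_{k+1}-\nu_k\to\infty$, a unital $C^*$-algebra $\Alg$ of operators on
$L^2(Y)$ commuting with every $\Pi_k$, and a surjective $*$-homomorphism
$\sigma:\Alg\to C(\Gamma)$, with these properties.
\begin{itemize}
\item[(i)] $\sigma(B)=0$ if and only if $B$ is compact.
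\item[(ii)] $A=\sum_k\nu_k\Pi_k+Q$, where $Q=Q^*\in\Alg$.
\item[(iii)] If $b\in C(Y)$, then $\sum_k\Pi_kb\,\Pi_k\in\Alg$, and its image
under $\sigma$ is the function $\gamma\mapsto b_\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
For an interval, take the eigenprojections and eigenvalues of $A$. Let $\Alg$
consist of the operators $\sum c_k\Pi_k$ with $c_k$ convergent, and let
$\sigma$ be the limit. Then (iii) is the Riemann--Lebesgue lemma.

For a Zoll manifold we may rescale so that geodesics have length $2\pi$. By
\cite{Wei,CdV} there is a self-adjoint first-order pseudodifferential operator
$N$ with principal symbol $|\eta|$, commuting with $A$, whose spectrum lies in
a translate of $\Z$, and for which $Q=A-N^2$ has order zero. Let $\Pi_k$ be the
eigenprojections of $N$ and $\nu_k$ the squares of its eigenvalues. Let $\Alg$
be the norm closure of the classical operators of order zero that commute with
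$N$, and let $\sigma$ be the principal symbol. Property (i) holds because the
essential norm of such an operator is the supremum of its symbol. For any $B$
of order zero,
\[
\sum_k\Pi_kB\Pi_k=\frac1{2\pi}\int_0^{2\pi}e^{isN}Be^{-isN}\,ds.
\]
By Egorov's theorem this lies in $\Alg$, and its symbol is the geodesic average
of the symbol of $B$. That proves (iii) and shows that $\sigma$ has dense
range. The range of a $*$-homomorphism is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high} under condition {\rm(a)}]
Write $h_\gamma=-\Delta+V_\gamma$ and $U_\gamma=w^{-2}(V_\gamma-W)$. For
$\Im\zeta\ge0$ with $\zeta\notin[0,\infty)$,
\[
(I+U_\gamma r(\zeta))^{-1}=I-U_\gamma w(h_\gamma-\zeta)^{-1}w.
\]
The right side stays bounded as $\zeta$ approaches a positive number, by the
limiting absorption principle and the absence of positive
eigenvalues~\cite{Agm}. It stays bounded as $\zeta\uparrow0$ because
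$h_\gamma\ge cw^2$. Therefore $I+U_\gamma r(\zeta)$ is invertible on the whole
closed half-plane.

Suppose that \eqref{eq:seq} holds. Let $\nu_k$, $k=k_m$, be nearest to
$\Re z_m$, and put $\zeta_m=z_m-\nu_k$. Since the gaps grow and $Q$ is bounded,
\[
\|K(z_m)(I-\Pi_k)\|\to0,\qquad K(z_m)\Pi_k=r(\zeta_m-Q)\Pi_k.
\]
The sequence $\zeta_m$ is bounded, since $\|K(z_m)\|$ cannot tend to zero along
a subsequence. We may thus assume $\zeta_m\to\zeta$, and then
\begin{equation}\label{eq:reduced}
f_m+Ur(\zeta-Q)\Pi_kf_m\to0.
\end{equation}
Applying $\Pi_k$ gives $(I+D)\Pi_kf_m\to0$, where
$D=\big(\sum_l\Pi_lU\Pi_l\big)r(\zeta-Q)$.

Let $\KK\otimes\Alg$ be the norm closure of the algebraic tensor product.
Approximation by finite matrices shows that $\sigma$ extends to a map of
$\KK\otimes\Alg$ onto $C(\Gamma;\KK)$ whose kernel consists of compact
operators on $\HH$. The function $U$ is a uniform limit of finite sums of
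products $u(x)b(y)$. Hence $D\in\KK\otimes\Alg$, and its symbol is
$U_\gamma r(\zeta-q(\gamma))$ with $q=\sigma(Q)$ real. The symbol of $I+D$ is
thus invertible at every $\gamma$. Lifting the inverse, we find a bounded $D'$
and a compact $C$ with $D'(I+D)=I+C$. As $\|C\Pi_k\|\to0$, it follows that
$\Pi_kf_m\to0$. Now \eqref{eq:reduced} gives $f_m\to0$, a contradiction.
\end{proof}

\subsection{Repulsive Averages}

On a general manifold we combine a Morawetz--Lavine commutator with a standard
fact about semiclassical measures~\cite{Zwo}. If $\phi_m$ are unit vectors,
$E_m\to\infty$, and $(A-E_m)\phi_m$ is bounded in $L^2(Y)$, then every weak
limit of $|\phi_m|^2dy$ is the projection of an invariant probability measure
on $S^*Y$.

\begin{proof}[Proof of Theorem~\ref{thm:high} in the repulsive case]
Here $W=0$. Suppose that \eqref{eq:seq} holds, with $z_m=E_m+i\eps_m$.
Replacing $f_m$ by $f_m-T(z_m)f_m=-UK(z_m)f_m$ preserves \eqref{eq:seq} and
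makes $\nabla_xf_m$ bounded in $\HH$. Put $u_m=(H_0-z_m)^{-1}wf_m$ and
$g_m=T(z_m)f_m$. Then
\[
(H-z_m)u_m=wg_m,\qquad wu_m=K(z_m)f_m,\qquad w\nabla_xu_m=K(z_m)f_m',
\]
where $f_m'=w^{-1}\nabla_x(wf_m)$ is bounded. Taking imaginary parts,
\begin{equation}\label{eq:eps}
\eps_m\|u_m\|^2\le|\la g_m,wu_m\ra|\to0,\qquad
\eps_m\|\nabla_xu_m\|^2=\Im\la K(z_m)f_m',f_m'\ra\les1.
\end{equation}

Let $X=\nabla\la x\ra\cdot\nabla_x+\frac12\Delta\la x\ra$. This operator is
skew-symmetric and commutes with $A$. Pair the equation for $u_m$ with $Xu_m$
and take real parts. The terms containing $A$ and $E_m$ vanish. The term
containing $\eps_m$ tends to zero by \eqref{eq:eps}, and so does
$\la g_m,wXu_m\ra$. With $F=-w^{-2}\nabla\la x\ra\cdot\nabla_xV$, what remains
is
\[
\int\nabla^2\la x\ra(\nabla_xu_m,\nabla_x\bar u_m)
-\frac14\int\Delta^2\la x\ra\,|u_m|^2+\frac12\la Fwu_m,wu_m\ra\to0.
\]
The Hessian is positive, and for $n\ge3$
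\[
-\Delta^2\la x\ra=(n-1)(n-3)\la x\ra^{-3}+6(n-3)\la x\ra^{-5}
+15\la x\ra^{-7}\ge15\la x\ra^{-7}.
\]

We claim that $\liminf\la Fwu_m,wu_m\ra\ge0$. Fix $R$, and let $\chi_m$ be the
spectral projection of $A$ for $[E_m-R,E_m+R]$. The functions $F(x,\cdot)$ form
a precompact subset of $C(Y)$, and each has nonnegative integral against every
invariant measure. By the fact quoted above,
$\chi_mF(x,\cdot)\chi_m\ge-o(1)$ uniformly in $x$. On the other hand,
\[
\|(I-\chi_m)wu_m\|\le\|f_m\|\sup_{|\zeta|\ge R}\|r(\zeta)\|.
\]
The claim follows on letting $R\to\infty$. Therefore
$\la x\ra^{-7/2}u_m\to0$, and $f_m=g_m-Uwu_m\to0$. This contradicts
\eqref{eq:seq}.
\end{proof}

{\bf Remark.}
High energy was used only to prove the claim. If $x\cdot\nabla_xV\le0$
pointwise, then $F\ge0$, and the argument applies to $z_m=E+i/m$ and a unit
vector in $\ker T(E)$. Every real $E$ is then regular, which proves the last
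sentence of Theorem~\ref{thm:general}.

\section{The Low-Energy Case}

We now assume the hypotheses of Theorem~\ref{thm:local}. Eigenvalues may be
embedded in the continuous spectrum. The purpose of the term $-iP$ in
$\tilde H$ is to move them off the real axis.

\begin{theorem}\label{thm:low}
The projection $P$ has finite rank and $\tri{w^{-1}Pw^{-1}}<\infty$. If
$\tilde U=U-iw^{-1}Pw^{-1}$ and $\tilde T(z)=I+\tilde UK(z)$, then
\begin{equation}\label{eq:unif}
\sup_{\Im z\ge0}\|\tilde T(z)^{-1}\|<\infty.
\end{equation}
\end{theorem}

\subsection{Invertibility of $\tilde T(z)$}\label{sec:invert}

The first step is Agmon's argument~\cite{Agm}, applied in each transverse
mode.

\begin{lemma}\label{lem:eigen}
Let $E\in\R$.
\begin{itemize}
\item[(i)] If $Hu=Eu$ with $u\in\HH$, then $f=-Uwu$ satisfies $wu=K(E)f$ and
$T(E)f=0$.
\item[(ii)] If $E$ is not a threshold and $T(E)f=0$, then $u=w^{-1}K(E)f$
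solves $Hu=Eu$. For every $s\ge0$ we have $\la x\ra^su\in\HH$ and
$\|\la x\ra^s\pi_ju\|\les(1+\lambda_j)^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $u=(h+A-E-i\eps)^{-1}(wf-i\eps u)$. The second term tends to zero
with $\eps$, because $h+A$ has no eigenvalues.

(ii) The function $F=wf=-(V-W)u$ belongs to every polynomially weighted $L^2$
space, and $\Im\la u,F\ra=0$. Write $u_j=\pi_ju$ and $F_j=\pi_jF$. If
$\lambda_j>E$, the kernel of $(h+\lambda_j-E)^{-1}$ is dominated by that of
$(-\Delta+\lambda_j-E)^{-1}$, since $W\ge0$. Young's inequality gives
\[
\|\la x\ra^su_j\|\les(1+\lambda_j)^{-1}\|\la x\ra^sF_j\|.
\]
Now consider the finitely many $j$ with $e=E-\lambda_j>0$. The numbers
$\Im\la u_j,F_j\ra$ are nonnegative and sum to zero, so each vanishes. With
$F_j'=F_j-Wu_j$ we then have $u_j=(-\Delta-e-i0)^{-1}F_j'$ and
$\Im\la u_j,F_j'\ra=0$. The Fourier transform of $F_j'$ therefore vanishes on
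the sphere $|\xi|^2=e$. It lies in every Sobolev space, and hence so does its
quotient by $|\xi|^2-e$. This proves the weighted bounds. The equation $Hu=Eu$
holds in each mode, and thus in $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $\mathcal E$ be the set of real $E$ for which $T(E)$ is not invertible. It
is compact by Theorem~\ref{thm:high}, and it contains no threshold. By
Lemma~\ref{lem:eigen} and the Fredholm alternative, $\mathcal E$ is the set of
eigenvalues of $H$. Each has finite multiplicity and rapidly decreasing
eigenfunctions.

For a finite set $\mathcal F\subset\mathcal E$, let $P_{\mathcal F}$ be the
corresponding spectral projection, and put
\[
T_{\mathcal F}(z)=I+(U-iw^{-1}P_{\mathcal F}w^{-1})K(z).
\]
We claim that the real points where $T_{\mathcal F}$ is not invertible are
exactly those of $\mathcal E\setminus\mathcal F$. Suppose that
$T_{\mathcal F}(E)f=0$, and let $u=w^{-1}K(E)f$. Then
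\[
0\le\Im\la K(E)f,f\ra=-\|P_{\mathcal F}u\|^2.
\]
So $P_{\mathcal F}u=0$ and $T(E)f=0$. If $f\ne0$, then $E\in\mathcal E$ and $u$
is a nonzero eigenfunction annihilated by $P_{\mathcal F}$, whence
$E\notin\mathcal F$. Conversely, for $E\in\mathcal E\setminus\mathcal F$ the
vector in Lemma~\ref{lem:eigen}(i) lies in the kernel of $T_{\mathcal F}(E)$.
This proves the claim.

In particular $\mathcal E\setminus\{E\}$ is closed for each $E\in\mathcal E$.
Every point of the compact set $\mathcal E$ is isolated, so $\mathcal E$ is
finite. The bound on $\tri{w^{-1}Pw^{-1}}$ follows from
Lemma~\ref{lem:eigen}(ii), because $1+\lambda_j\gtrsim\la j\ra^2$ for the
cross-sections allowed when $n\le2$.

Taking $\mathcal F=\mathcal E$ shows that $\tilde T$ is invertible on the real
axis. For $\Im z>0$ it is invertible by \eqref{eq:res}, with $\tilde H$ and
$\tilde U$ in place of $H$ and $U$. Finally, $K(z)^*\to0$ strongly as
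$|z|\to\infty$. Since $P$ has finite rank, $\|\tilde T(z)-T(z)\|\to0$.
Theorem~\ref{thm:high} and continuity now give \eqref{eq:unif}.
\end{proof}

{\bf Remark.}
Suppose that $n\ge3$, or that $V\ge0$ and $V\not\equiv0$. Then the thresholds
of $H_0+gV$ are regular for all but countably many real $g$. By the analytic
Fredholm theorem, it suffices to show that $I+w^{-2}(gV-W)K(\lambda_j)$ is
injective for one complex $g$. If $n\ge3$, take $g=0$. If $V\ge0$, take $g=-i$.
For $f$ in the kernel and $u=w^{-1}K(\lambda_j)f$, the computation of imaginary
parts above gives $Vu=0$. Then $(H_0-\lambda_j)u=0$ and $u$ vanishes on an open
set, so $u=0$ and $f=0$ by unique continuation.

\subsection{Proof of Theorem~\ref{thm:local}}

We need a weighted Wiener lemma of the kind found in \cite{CNW,Jaf}. It follows
quickly from the theorem of Bochner and Phillips~\cite{BP}: if an absolutely
convergent Fourier series with coefficients in a unital Banach algebra is
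invertible at every point, then its inverse is also an absolutely convergent
Fourier series.

\begin{lemma}\label{lem:wiener}
Let $\omega>0$ be even, integrable, nonincreasing on $[0,\infty)$, and satisfy
$\omega(t/2)\le C_0\omega(t)$. Let $b(\theta)=\sum_{m\in\Z}b_me^{im\theta}$
take invertible values in a unital Banach algebra, with $\|b_m\|\les\omega(m)$.
Then the Fourier coefficients of $b^{-1}$ are $O(\omega(m))$.
\end{lemma}

\begin{proof}
Write $|b|_1=\sum\|b_m\|$ and $|b|_\omega=\sup\|b_m\|/\omega(m)$. In each term
of the $m$th coefficient of a product, one index has size at least $|m|/2$.
Hence
\[
|bc|_\omega\le C_0\big(|b|_1|c|_\omega+|b|_\omega|c|_1\big).
\]
Since $|b^{-1}|_1<\infty$, there is a trigonometric polynomial $c$ such that
$d=1-cb$ satisfies $C_0|d|_1\le\frac12$. Also $|d|_\omega<\infty$. By induction
$|d^k|_\omega\le k2^{1-k}|d|_\omega$ for $k\ge1$, so the series
$b^{-1}=\sum_{k\ge0}d^kc$ converges in the norm $|\cdot|_\omega$.
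\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $L_0(t)=we^{-it(h+A)}w$ and $L(t)=we^{-it\tilde H}w$ for $t\ge0$, and
extend both by zero to $t<0$. As $L_0(t)$ commutes with every $\pi_j$, the
bound \eqref{eq:ref} gives $\tri{L_0(t)}\les\rho(t)$. Fix $f\in\HH$ and put
$\psi(t)=\tilde UL(t)f$. Duhamel's formula reads
\begin{equation}\label{eq:duh}
Lf=L_0f-iL_0*\psi,\qquad
\mathsf T\psi:=\psi+i\tilde U(L_0*\psi)=\tilde UL_0f.
\end{equation}
Under the transform $\int e^{itz}(\cdot)\,dt$, the operator $\mathsf T$ becomes
multiplication by $\tilde T(z)$. By \eqref{eq:unif} it is invertible on
$L^2(\R;\HH)$. Plancherel's theorem on the lines $\Im z=\eps$ also bounds
$e^{-\eps t}\psi$ in $L^2(\R;\HH)$ uniformly in $\eps>0$. Thus
$\psi=\mathsf T^{-1}\tilde UL_0f$.

Identify $L^2(\R;\HH)$ with $\ell^2(\Z;\mathcal X)$, where
$\mathcal X=L^2([0,1];\HH)$, and define $\tri\cdot$ on operators in
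$\mathcal X$ by the same formula as before. Then $\mathsf T$ is convolution
with a sequence of operators $b_m$ satisfying $\tri{b_m}\les\rho(m)$. Its
symbol $b(\theta)$ is norm continuous. Since $\mathsf T$ is invertible,
$b(\theta)$ is invertible on $\mathcal X$ for every $\theta$.

The operators on $\mathcal X$ with $\tri B<\infty$ form a unital Banach algebra
$\mathcal J$ under an equivalent norm. It contains the inverse of each of its
elements that is invertible on $\mathcal X$. This needs proof only when
$n\le2$. In that case let $\mathcal N=\sum j\pi_j$. The $m$th Fourier
coefficient of $e^{i\theta\mathcal N}Be^{-i\theta\mathcal N}$ has norm
$\sup_j\|\pi_{j+m}B\pi_j\|$, so the assertion is Lemma~\ref{lem:wiener} with
$\omega(m)=\la m\ra^{-2}$.

Now apply Lemma~\ref{lem:wiener} in $\mathcal J$ with $\omega=\rho$. It shows
that $\mathsf T^{-1}$ is convolution with a sequence $c_m$ satisfying
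$\tri{c_m}\les\rho(m)$. The restriction of $\tilde UL_0f$ to $[l,l+1]$ defines
a map $\HH\to\mathcal X$ of triple norm $O(\rho(l))$. The contribution of
$\psi|_{[m,m+1]}$ to $(L_0*\psi)(t)$ defines a map $\mathcal X\to\HH$ of triple
norm $O(\rho(t-m))$. By \eqref{eq:duh},
\[
\tri{L(t)}\les\rho(t)+\sum_{m,l\in\Z}\rho(t-m)\rho(m-l)\rho(l)\les\rho(t).
\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}

It remains to deduce \eqref{eq:disp} from Theorem~\ref{thm:local}, and to show
that (b) implies (a). Put $s_0=0$ if $n=1$ and $s_0=1$ if $n\ge2$.

\subsection{Corrected Free Waves}

When $n\le2$ the localized free wave $wG_s(\cdot-x)$ is not integrable in time.
We add a source near the origin that cancels its slowly decaying tail. Below,
$\|m\|_{BV(J)}$ is the supremum of $\|m(s)\|_2$ on $J$ plus the variation of
$m$ on $J$.

\begin{definition}
A function $\alpha:(s_0,\infty)\to L^2(\R^n)$ is a \emph{pulse} with parameter
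$a\ge0$ if $m(s)=e^{-ia^2/4s}\alpha(s)$ satisfies
\begin{equation}\label{eq:p1}
\|m(s)\|_2\les s^{-n/2},\qquad\int_{\max(1,a^2)}^\infty\|m(s)\|_2\,ds\les1,
\end{equation}
and, when $n\le2$,
\begin{align}
\|m\|_{BV(J)}&\les S^{-n/2}(1+a|J|S^{-2})
 &&\text{for intervals }J\subset[S,2S],\ S\ge1,\label{eq:p2}\\
\|m\|_{BV([S,2S])}&\les aS^{-3/2}&&\text{for }1\le S\le a^2.\label{eq:p3}
\end{align}
The implicit constants may depend only on $n$.
\end{definition}

Let $\varphi(z)=(4\pi)^{-n/2}e^{-|z|^2/4}$, where from now on $z\in\R^n$.

\begin{lemma}\label{lem:pulse}
There is a measurable scalar function $p_x(s)$ with the following properties.
If
\begin{equation}\label{eq:v}
v_x(s)=G_s(\cdot-x)-i\int_{s_0}^sp_x(\tau)e^{i(s-\tau)\Delta}\varphi\,d\tau,
\end{equation}
then $wv_x$ and $p_xw^{-1}\varphi$ are pulses with parameter $a=|x|$, and
\begin{equation}\label{eq:sup}
\sup_x\|e^{is_0\Delta}v_x(t-s_0)\|_\infty\les t^{-n/2},\qquad t\ge4.
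\end{equation}
\end{lemma}

\begin{proof}
For $n\ge3$ take $p_x=0$.

For $n=1$ we smooth out the propagator of a repulsive delta
potential~\cite{GSc}. Put
\[
\Psi(s,z)=\int_0^\infty e^{-u}G_s(|z|+a+u)\,du,\qquad
p_x(s)=2\int_0^\infty e^{-u}\big(G_s(a)-G_s(a+u)\big)\,du.
\]
Here $\Psi(s,z)$ is the value at $|z|$ of the free evolution of an $L^2$
function supported in $(-\infty,-a]$. Thus $\Psi(s)\to0$ in $L^2$ as $s\to0$.
Computing the jump of $\partial_z\Psi$ at the origin and integrating by parts
in $u$, we find $(i\partial_s+\partial_z^2)\Psi=-p_x\delta_0$. It follows that
$v_x=G_s(\cdot-x)-\varphi*\Psi$, which gives \eqref{eq:sup}. Since
$\int\varphi=1$,
\[
e^{-ia^2/4s}v_x(s,z)=(4\pi is)^{-1/2}\int_\R\int_0^\infty\varphi(z')e^{-u}
\big(e^{i\theta_1/4s}-e^{i\theta_2/4s}\big)\,du\,dz',
\]
where $\theta_1=|z-x|^2-a^2$ and $\theta_2=(a+|z-z'|+u)^2-a^2$. Both are
bounded by a multiple of $\la a\ra(\la z\ra+|z'|+u)^2$. As $\la z\ra^2w\in L^2$,
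the amplitude $m$ of $wv_x$ obeys
\[
\|m(s)\|_2\les s^{-1/2}\min(1,\la a\ra/s),\qquad
\|m'(s)\|_2\les\la a\ra s^{-5/2}.
\]
The same calculation applies to $p_x$. These two bounds imply
\eqref{eq:p1}--\eqref{eq:p3}.

For $n=2$ let $b=4+a^2$ and $p_x=-i\kappa$, where
\[
\kappa(\tau)=\frac{\log b}{\tau\log^2\tau}\,1_{\{\tau\ge b\}}.
\]
Then $\int\kappa=1$, and $\kappa(\tau)\le1/(\tau\log\tau)$ on its support. In
this dimension \eqref{eq:p3} follows from \eqref{eq:p2}. The factor
$e^{-ia^2/4s}$ has bounded variation on $[b,\infty)$, uniformly in $a$, so
$p_xw^{-1}\varphi$ is a pulse. We have $wv_x=wG_s(\cdot-x)-\kappa*\Theta$, where
\[
\Theta(s)=we^{is\Delta}\varphi=\frac{w\,e^{-|z|^2/4(1+is)}}{4\pi(1+is)}
\quad(s\ge0),\qquad\Theta(s)=0\quad(s<0).
\]
The amplitude of $wG_s(\cdot-x)$ is $O(s^{-1})$ with derivative
$O(s^{-2}+as^{-3})$ for $s\ge1$, so it satisfies \eqref{eq:p2}.

To estimate $\kappa*\Theta$ on $[S,2S]$, split $\kappa$ at $S/2$. The part on
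$[0,S/2]$ contributes $O(1/S)$ to the $BV$ norm, because
$\|\Theta(s)\|_2\les\la s\ra^{-1}$ and $\|\Theta'(s)\|_2\les\la s\ra^{-2}$ for
$s>0$. The part on $[S/2,2S]$ has supremum and total variation
$O(1/(S\log(2+S)))$, while $\int_0^{2S}\|\Theta\|_2\les\log(2+S)$. It therefore
also contributes $O(1/S)$. This proves \eqref{eq:p2} and the first half of
\eqref{eq:p1}. The same splitting gives \eqref{eq:sup}.

Only the integral in \eqref{eq:p1} remains, and we may restrict it to
$s\ge4b$. In $L^2(\R^2)$,
\[
wG_s(\cdot-x)=\frac w{4\pi is}+O(bs^{-2}),\qquad
\Theta(s)=\frac w{4\pi i(1+s)}+O(\la s\ra^{-2}).
\]
Both errors make bounded contributions to the integral. For the main terms,
\begin{align*}
\int_b^{s/2}\frac{\kappa(\tau)\,d\tau}{1+s-\tau}
&=\frac1s\Big(1-\frac{\log b}{\log(s/2)}\Big)
 +O\Big(s^{-2}\int_b^s\tau\kappa(\tau)\,d\tau\Big)\\
&=\frac1s-\frac{\log b}{s\log s}+O(\kappa(s)),\\
\int_{s/2}^s\frac{\kappa(\tau)\,d\tau}{1+s-\tau}
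&=\kappa(s)\log(1+s/2)+O(\kappa(s))=\frac{\log b}{s\log s}+O(\kappa(s)).
\end{align*}
In the last line we used $|\kappa(\tau)-\kappa(s)|\les\kappa(s)(s-\tau)/s$. The
sum of the two integrals is $1/s+O(\kappa(s))$. The main terms of $wv_x$ thus
cancel up to $O(\kappa(s))$, whose integral is bounded.
\end{proof}

\subsection{An Oscillatory Integral}

Write $(f,g)=\int fg$ for the bilinear pairing on $\HH$.

\begin{lemma}\label{lem:osc}
If $\alpha,\beta$ are pulses, $\phi,\phi'\in L^2(Y)$ and $t>2s_0$, then
\[
\Big|\int_{s_0}^{t-s_0}\big(B[\alpha(s)\otimes e^{-isA}\phi],\
\beta(t-s)\otimes e^{-i(t-s)A}\phi'\big)\,ds\Big|
\les t^{-n/2}\,\tri B\,\|\phi\|\,\|\phi'\|.
\]
\end{lemma}

\begin{proof}
Let $a,a'$ be the parameters of the pulses and $m_1,m_2$ their amplitudes. By
symmetry it suffices to treat $s\le t/2$, where
$\|\beta(t-s)\|_2\les t^{-n/2}$. If $n\ge3$ the result follows from
\eqref{eq:p1}. If $n\le2$, then \eqref{eq:p1} disposes of the ranges $s\le1$
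and $s\ge\max(1,a^2)$.

On the remaining range $1\le s\le\min(a^2,t/2)$, decompose $\phi$ and $\phi'$
into eigenfunctions. The $(j,l)$ term has the form
$c_{jl}\int e^{i\Phi(s)}M(s)\,ds$, where
$c_{jl}=\|\pi_jB\pi_l\|\,\|\pi_l\phi\|\,\|\pi_j\phi'\|$,
\[
\Phi(s)=\frac{a^2}{4s}+\frac{a'^2}{4(t-s)}+(\lambda_j-\lambda_l)s,
\]
and $M(s)$ is a bilinear form of norm at most one evaluated at $m_1(s)$ and
$m_2(t-s)$. Schur's test gives $\sum c_{jl}\les\tri B\,\|\phi\|\|\phi'\|$. We
must therefore bound each integral by $t^{-n/2}$, uniformly in $j$ and $l$.

Cut the range into intervals $J\subset[S,2S]$, with $S=1,2,4,\dots$ and
$S\le\min(a^2,t/2)$. Put $\Lambda=a^2S^{-3}+a'^2t^{-3}$. By
\eqref{eq:p1}--\eqref{eq:p3},
\[
\|M\|_{BV(J)}\les t^{-n/2}\big(aS^{-3/2}+S^{-1/2}a'St^{-2}\big)
\les t^{-n/2}\Lambda^{1/2}.
\]
Let $J^*$ be the interval $J$ extended by $S/2$ at both ends. Then
$J^*\subset(0,t)$ and $\Phi''\gtrsim\Lambda$ on $J^*$. Van der Corput's second
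derivative test bounds the integral over $J$ by $t^{-n/2}$.

The function $\Phi'$ is strictly increasing on $(0,t)$, so at most three of the
intervals $J^*$ contain a zero of $\Phi'$. For all the others,
$|\Phi'|\gtrsim S\Lambda$ on $J$. There the first derivative test gives the
better bound
\[
t^{-n/2}S^{-1}\Lambda^{-1/2}\le t^{-n/2}S^{1/2}/a,
\]
which sums to $O(t^{-n/2})$ over $S\le a^2$.
\end{proof}

\subsection{The Dispersive Bound}

Write $\|\cdot\|_1$ for the norm of $L^1_xL^2_y$, and let
$f,g\in L^1_xL^2_y\cap\HH$. Short times are handled by an observation from
\cite{JSS}. The operator $e^{-is\Delta}e^{i\xi\cdot x}e^{is\Delta}$ is a
translation followed by a modulation. Expanding $V$ as a Fourier integral in
$x$, we see that $e^{isH_0}Ve^{-isH_0}$ is bounded on $L^1_xL^2_y$ by a
multiple of $\int\sup_y|\hat V(\xi,y)|\,d\xi$. The Dyson series then shows that
$\Omega_t=e^{itH_0}e^{-itH}$ satisfies $\|\Omega_tf\|_1\le e^{C|t|}\|f\|_1$.

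Thus $e^{-itH}$ obeys the free dispersive bound for $|t|\le4$. The
eigenfunctions of $H$ lie in $L^1_xL^2_y$, and applying $e^{-iH}$ shows that
they lie in $L^\infty_xL^2_y$ as well. Hence
$|(e^{-itH}Pf,g)|\les\|f\|_1\|g\|_1$ for all $t$. This proves \eqref{eq:disp}
for $|t|\le4$.

Now let $t\ge4$. The operators $H_0$, $H$, $P$ and $\tilde H$ are symmetric
for the bilinear pairing, and $e^{-is_0H}=e^{-is_0H_0}\Omega_{s_0}$. Up to an
error $O(e^{-t}\|f\|_1\|g\|_1)$, the quantity $(e^{-itH}P_cf,g)$ is therefore
equal to $\mathcal I(\Omega_{s_0}f,\Omega_{s_0}g)$, where
\[
\mathcal I(f,g)=\big(e^{-i(t-2s_0)\tilde H}e^{-is_0H_0}f,\ e^{-is_0H_0}g\big).
\]
It is enough to show that $|\mathcal I(f,g)|\les t^{-n/2}\|f\|_1\|g\|_1$.

Superpose the waves of Lemma~\ref{lem:pulse} by setting
\[
v_f(s)=\int v_x(s)\otimes e^{-isA}f(x)\,dx,\qquad
q_f(s)=\int p_x(s)\varphi\otimes e^{-isA}f(x)\,dx.
\]
By \eqref{eq:v}, $v_f$ is the solution in $\HH$ of $(i\partial_s-H_0)v_f=q_f$
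with $v_f(s_0)=e^{-is_0H_0}f$. Let $B=w^{-1}(V-iP)w^{-1}$, so that
$\tri B<\infty$, and let $F_f=w^{-1}q_f-Bwv_f$. Then
$(i\partial_s-\tilde H)v_f=wF_f$, and so
\[
e^{-i(s-s_0)\tilde H}e^{-is_0H_0}f
=v_f(s)+i\int_{s_0}^se^{-i(s-\tau)\tilde H}wF_f(\tau)\,d\tau.
\]
Use this identity for $f$, move the remaining propagator across the pairing,
and use it again for $g$. With $L(\tau)=we^{-i\tau\tilde H}w$ the result is
\begin{align*}
\mathcal I(f,g)={}&\big(e^{-is_0H_0}v_f(t-s_0),g\big)
+i\int_{s_0}^{t-s_0}\big(F_f(s),wv_g(t-s)\big)\,ds\\
&-\int_0^{t-2s_0}\int_{s_0}^{t-\tau-s_0}
\big(L(\tau)F_f(s),F_g(t-\tau-s)\big)\,ds\,d\tau.
\end{align*}

The first term is controlled by \eqref{eq:sup}. The other two are
superpositions, over $x$ and $x'$, of the integrals in Lemma~\ref{lem:osc} with
$\phi=f(x)$ and $\phi'=g(x')$. The operator in that lemma is $I$ or $B$ for the
second term. For the third it is $B_1L(\tau)B_2$ with $B_1,B_2\in\{I,B\}$, and
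$t$ is replaced by $t-\tau$. Using \eqref{eq:L},
\[
|\mathcal I(f,g)|\les
\Big(t^{-n/2}+\int_0^{t-2s_0}\rho(\tau)(t-\tau)^{-n/2}\,d\tau\Big)
\|f\|_1\|g\|_1.
\]
The range $\tau\le t/2$ contributes $O(t^{-n/2})$. The range $\tau\ge t/2$
contributes a multiple of $\rho(t)t^{1/2}$, $\rho(t)\log t$ or $\rho(t)$,
according as $n=1$, $n=2$ or $n\ge3$. Each of these is $O(t^{-n/2})$. This
proves Theorem~\ref{thm:general}, and the implication from (a) to (b) in
Theorem~\ref{thm:main}.

\subsection{Necessity of Subcriticality}

The converse holds because each averaged evolution is a high-energy limit of
the full one.

\begin{proposition}\label{prop:nec}
Let $Y$ be an interval or a Zoll manifold, and let $P'$ be the spectral
projection of $H$ for a bounded set. Then for every $\gamma$ and $t$,
\[
\|we^{-ith_\gamma}w\|\le\|we^{-itH}(I-P')w\|.
\]
\end{proposition}

\begin{proof}
We use the notation of Proposition~\ref{prop:cluster}. Choose $D\in\Alg$ whose
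symbol vanishes at $\gamma$ and nowhere else. If $\|D\phi\|\ge c\|\phi\|$ on
the range of $\Pi_k$ for all large $k$, with $c>0$, then $D^*D\ge c^2$ modulo
compact operators. By property (i) this contradicts $\sigma(D)(\gamma)=0$. So
there are unit vectors $\phi_m$ in the range of $\Pi_{k_m}$, with
$k_m\to\infty$ and $D\phi_m\to0$. Any element of $\Alg$ whose symbol vanishes
at $\gamma$ is a norm limit of operators $D'D+C$ with $C$ compact. Hence
\begin{equation}\label{eq:beam}
\big(B-\sigma(B)(\gamma)\big)\phi_m\to0\qquad\text{for all }B\in\Alg.
\end{equation}

Let $E_m=\nu_{k_m}+q(\gamma)$ and $J_mu=u\otimes\phi_m$. For nonreal $\zeta$
and $u\in H^2(\R^n)$,
\[
(H-E_m-\zeta)J_mu-J_m(h_\gamma-\zeta)u
=(I-\Pi_{k_m})(V-V_\gamma)J_mu+o(1)
\]
by \eqref{eq:beam} and properties (ii) and (iii). We claim that
$(H_0-E_m-\zeta)^{-1}$ applied to the right side tends to zero. Approximating
$V-V_\gamma$ by sums of products reduces the claim to vectors
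$u'\otimes(I-\Pi_{k_m})b\phi_m$, with $u'\in L^2(\R^n)$ and $b\in C(Y)$ fixed.
On the range of $I-\Pi_{k_m}$, the distance from $E_m$ to the spectrum of $A$
tends to infinity. The claim follows because
$\|(-\Delta+e-\zeta)^{-1}u'\|\to0$ as the real number $e$ tends to
$\pm\infty$. By the resolvent identity the claim also holds with $H$ in place
of $H_0$.

We have shown that
\[
F(H-E_m)J_m-J_mF(h_\gamma)\to0\quad\text{strongly}
\]
when $F(\lambda)=(\lambda-\zeta)^{-1}$. The functions with this property form a
closed subalgebra of $C_0(\R)$, which is all of $C_0(\R)$ by the
Stone--Weierstrass theorem. If $F$ has compact support, then $P'F(H-E_m)=0$ for
large $m$. Applying the limit to $F(\lambda)$ and $e^{-it\lambda}F(\lambda)$
gives
\[
J_m^*e^{-it(H-E_m)}(I-P')J_m\to e^{-ith_\gamma}
\]
on the range of $F(h_\gamma)$, and hence strongly on $L^2(\R^n)$. The $J_m$ are
isometries that commute with $w$, so the proposition follows.
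\end{proof}

Suppose now that (b) holds, and take $P'=P$. Then $\|we^{-ith_\gamma}w\|$ is
integrable in $t$, so $\|w(h_\gamma-\zeta)^{-1}w\|\le C$ for $\Im\zeta>0$. This
excludes negative eigenvalues, and thus $h_\gamma\ge0$. Letting $\zeta\to-\eps$
gives $\|w(h_\gamma+\eps)^{-1/2}\|^2\le C$, that is,
$w^2\le C(h_\gamma+\eps)$ for every $\eps>0$. Hence $h_\gamma$ is subcritical,
and Theorem~\ref{thm:main} is proved.

\medskip
{\bf Remark.}
If $h_\gamma$ has a negative eigenvalue, its eigenfunction $u$ decays
exponentially, and $\|we^{-ith_\gamma}w\|\ge\|wu\|/\|w^{-1}u\|$ for all $t$.
Proposition~\ref{prop:nec} then gives the lower bound stated in the
introduction.

\end{document}
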